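# Tightness of stationary distributions of first-come-first-served flexible-server systems with general service times in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a many-server system with several customer classes, several server pools and an arbitrary compatibility graph. Service times have a general distribution that depends on the pool. A free server takes the longest-waiting compatible customer, and an arriving customer takes the longest-idle compatible server (FCFS-ALIS).

Under complete resource pooling, we prove that the mean stationary queue length is $O(1/(1-\rho))$ in many-server heavy traffic. In the Halfin–Whitt regime the diffusion-scaled stationary distributions are tight. They converge to the unique stationary solution of a scalar convolution equation, which does not depend on the graph. An example shows that the bound can fail when service rates also depend on the class.

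The proof rests on a tightness criterion that holds for every non-preemptive policy and comes from a positivity property of the renewal operator.

## 1. Introduction

In the Halfin–Whitt regime [9], the load of a service system is of order $n$ and its capacity exceeds the load by order $\sqrt n$. Many such systems have diffusion approximations on finite time intervals. To use an approximation in steady state, one must show that the diffusion-scaled stationary distributions are tight and identify their limit. Stolyar [15] points to two obstacles: non-exponential service times, and server pools with different skills. The literature treats them separately.

With general service times, the results concern a single customer class. Gamarnik and Goldberg [7] proved tightness for the $GI/GI/n$ queue, and Aghajani and Ramanan [3] identified the limit. Li and Goldberg [13] bounded the mean queue length by $O(1/(1-\rho))$. Hong [12] obtained such a bound for non-identical servers with bounded mean residual service times. These bounds use a comparison with a system whose servers never idle. We know of no such comparison when skills differ.

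With several classes and pools, the tightness results assume exponential service times and a graph without cycles. Paper [15] treats the $N$-system under a priority rule, using a Lyapunov function built from fluid trajectories. Hmedi, Arapostathis and Pang [11] cover trees with one non-leaf pool or with class-dependent rates. Stolyar and Yudovina [18] prove tightness of a load-balancing rule when rates depend only on the pool, and show that it can fail otherwise. Papers [16, 17] cover all trees under a priority rule, at strictly subcritical load.

FCFS-ALIS is a common discipline in practice and needs no knowledge of system parameters. For exponential, server-dependent service times it has a product-form stationary distribution [2]. Adan, Boon and Weiss [1] conjecture that, for general service times, a large system under complete resource pooling behaves like a single pooled queue, with short waits and short idle periods at critical load. Zhan and Weiss [19] verified the conjectured many-server behavior for the exponential $N$-system.

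### 1.1. Paper contributions

We treat both obstacles together, for FCFS-ALIS on an arbitrary graph with general pool-dependent service times. Theorem 1 gives the $O(1/(1-\rho))$ bound, and hence Halfin–Whitt tightness. Theorem 2 identifies the limit of the stationary distributions. It shows that any graph with complete resource pooling has the same diffusion-scale steady state as full flexibility. This establishes the pooled critical-load behavior predicted in [1] for pool-dependent service times; we do not address the matching-rate formula of [1]. Theorem 10 shows that pool dependence cannot simply be dropped.

The main tool is Theorem 5, a criterion that involves neither the graph nor the policy. Several ingredients are borrowed:

- The quadratic test function goes back to Kingman.
- The use of a positive-real transfer function is the passivity method of control theory.
- The description of FCFS as joining the least workload appears in Foss and Chernova [5].
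- Passing from the fluid scale to the diffusion scale follows the outline of [16, 17].
- The mechanism of the counterexample comes from [18].

### 1.2. Layout of the rest of the paper

Section 2 explains the approach informally. Section 3 defines the model and states the main results. Section 4 proves the criterion. Sections 5 and 6 prove Theorems 1 and 2. Section 7 gives the counterexample, and Section 8 discusses the scope of the results.

### 1.3. Basic notation

Constants $C,c>0$, and those implicit in $O(\cdot)$, do not depend on $n$ and may change from line to line. We usually suppress the index $n$. For a vector $x$, let $\operatorname{osc}x=\max_jx_j-\min_jx_j$. For a point process $A$, $A(s,t]$ is the number of its points in $(s,t]$. We write $*$ for convolution on $\mathbb R$, $\hat f$ for the Laplace transform, and $\operatorname{sd}$ for standard deviation. Stationary processes are defined on all of $\mathbb R$, and an omitted time argument means time $0$.

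## 2. The intuition for the energy estimate

This section is informal. A permanently busy server completes services as a renewal process. Each idle period postpones all its later completions. So, up to noise of order $\sqrt n$, the queue length $Q$ responds linearly to the numbers $Z_j$ of idle servers. The transfer function of pool $j$ is $1/(1-\hat g_j)$, where $g_j$ is its service density.

Suppose $Z_j\approx\gamma_jZ$ for fixed weights $\gamma_j$, where $Z=\sum_jZ_j$. The transfer function from $Z$ to $Q$ is then $\sum_j\gamma_j/(1-\hat g_j)$. Its real part is at least $1/2$ at every frequency, so large fluctuations of $Z$ would make $E[QZ]$ large. If the pools cooperate, however, $QZ\approx0$. This bounds the variance of $Z$, and the zero-frequency term of the same identity bounds $EQ$.

FCFS-ALIS has both properties as long as idleness is small on the fluid scale. We exclude fluid-scale idleness by applying the same positivity to fluid trajectories defined on the whole time axis.

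## 3. Flexible-server system under FCFS-ALIS

There are finitely many classes $i$ and pools $j$. Class $i$ can be served by the pools in a nonempty set $\mathcal S(i)$, and every pool can serve some class. Put $\mathcal S(\mathcal A)=\bigcup_{i\in\mathcal A}\mathcal S(i)$. Pool $j$ has $B_j$ servers, and $n=\sum_jB_j$. The classes arrive as independent Poisson processes of rates $\Lambda_i$, with total rate $\Lambda$. The discipline is FCFS-ALIS, without preemption or abandonment.

Service times are independent. In pool $j$ they have mean $1/\mu_j$, a **finite third moment**, and a **density $g_j$ of bounded variation** on $\mathbb R$. Phase-type, lognormal and uniform distributions are examples.

As $n\to\infty$, assume
$$B_j/n\to\beta_j>0,\qquad \Lambda_i/n\to\lambda_i>0,\qquad \lambda:=\sum_i\lambda_i=\sum_j\beta_j\mu_j .$$
Assume also that the spare capacity $\Delta=\sum_jB_j\mu_j-\Lambda$ is positive. The load is $\rho=\Lambda/\sum_jB_j\mu_j$. Put $\alpha_i=\lambda_i/\lambda$ and $\theta_j=\beta_j\mu_j/\lambda$. We assume *complete resource pooling*:
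$$\alpha(\mathcal A)<\theta(\mathcal S(\mathcal A))\quad\text{for every nonempty proper set }\mathcal A\text{ of classes}.\tag{1}$$

Condition (1) implies that, for some $\kappa>0$ and all vectors $x$,
$$\sum_j\theta_jx_j-\sum_i\alpha_i\min_{j\in\mathcal S(i)}x_j\ \ge\ \kappa\operatorname{osc}x.\tag{2}$$
Indeed, with $\mathcal B_y=\{j:x_j>y\}$, the left side is the integral of $\theta(\mathcal B_y)-\alpha(\{i:\mathcal S(i)\subset\mathcal B_y\})$ over $\min x\le y<\max x$. The integrand takes finitely many values, all positive.

For large $n$ the system has a unique stationary regime (Appendix A). Let $Q_i$ be the number of waiting class $i$ customers and $Z_j$ the number of idle servers in pool $j$. Put $Q=\sum_iQ_i$ and $Z=\sum_jZ_j$.

**Theorem 1.** *There is a constant $C$ such that, for all sufficiently large $n$ with $\Delta\ge1$,*
$$EQ\le \frac{C}{1-\rho},\qquad EZ\le C\Delta,\qquad \max_j\operatorname{Var}Z_j\le Cn .$$
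*In particular, if $\Delta/\sqrt n\to b\in(0,\infty)$, then $E(Q+Z)=O(\sqrt n)$.*

### 3.1. Limit interchange

Let $u_j=\sum_{m\ge1}g_j^{*m}$ be the renewal density of pool $j$, and put $u=\sum_j\theta_ju_j$. Let $N_j(t)$ count the points in $(0,t]$ of a stationary renewal process with interpoint density $g_j$. Let $\xi$ be a continuous centered Gaussian process with stationary increments, $\xi(0)=0$, and
$$\operatorname{Var}\xi(t)=\lambda t+\sum_j\beta_j\operatorname{Var}N_j(t),\qquad t\ge0.$$
Consider the equation
$$X(t)-X(s)=\xi(t)-\xi(s)-b(t-s)+\int_{-\infty}^t[u(t-x)-u(s-x)]\,X(x)^-dx,\qquad s<t.\tag{3}$$
For one pool this is a two-sided form of Reed's equation [14]. A *stationary solution* is a continuous process $X$ that satisfies (3), is jointly stationary with the increments of $\xi$, and has $E(X(0)^-)^2<\infty$.

**Theorem 2.** *Suppose $\Delta/\sqrt n\to b\in(0,\infty)$. Then (3) has a stationary solution $X$, which is unique in law. The stationary processes $X^n=(Q-Z)/\sqrt n$ converge weakly to $X$ in the Skorohod space, and*
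$$\big((Q_i)_i,(Z_j)_j\big)/\sqrt n\ \Rightarrow\ \big((\alpha_iX(0)^+)_i,(\theta_jX(0)^-)_j\big).$$
*For every class, the stationary probability of waiting converges to $P(X(0)>0)$, which lies in $(0,1)$.*

For exponential service times, $X$ is the Halfin–Whitt diffusion with drift $-b+(\sum_j\theta_j\mu_j)x^-$ and variance $2\lambda$.

## 4. Renewal representation and a tightness criterion

### 4.1. Setting and assumptions

In this section the policy is any non-preemptive policy with a stationary regime in which $EQ^2<\infty$. We use a filtration in which arrivals are Poisson and each service time is revealed when that service starts, independently of the past. Let $A$ count all arrivals. Let $K_j$ and $D_j$ count the service starts and completions in pool $j$. Put $v_j=u_j-\mu_j1_{[0,\infty)}$.

**Lemma 3.** *Each $v_j$ is integrable, and each $u_j$ has bounded variation. If $v$ is a convex combination of the $v_j$, then $\operatorname{Re}(1+\hat v)\ge1/2$ on the imaginary axis. Consequently*
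$$\int y\,(y+v*y)\ge\tfrac12\int y^2,\qquad E[Y(Y+v*Y)]\ge\tfrac12EY^2\tag{4}$$
*for every $y\in L^2(\mathbb R)$ and every measurable, stationary, square-integrable process $Y$.*

*Proof.* Drop the index $j$. Let $S$ be a service time and $G$ its distribution function. The density $g_e=\mu(1-G)1_{[0,\infty)}$ has a finite mean. For $\operatorname{Re}z>0$,
$$1+\hat v(z)=\frac1{1-\hat g(z)}-\frac\mu z=\frac{(1-\hat g_e(z))(1+1/z)}{(1-\hat g(z))(1+1/z)}.$$
The numerator and denominator are both of the form $1+\hat f$ with $f\in L^1(\mathbb R_+)$, because $(1-\hat g)/z$ and $(1-\hat g_e)/z$ are transforms of tail functions. The denominator has no zero in $\operatorname{Re}z\ge0$. By the Paley–Wiener theorem [8, Ch. 2], its reciprocal has the same form. Hence $v\in L^1$, and $u=g+\mu G+g*v$ has bounded variation.

For imaginary $z\ne0$, the term $\mu/z$ is imaginary and $|\hat g(z)|<1$. So $\operatorname{Re}(1+\hat v(z))\ge1/2$, and this extends to $z=0$ by continuity. Plancherel's theorem and the spectral representation give (4). ∎

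Let $du_j$ be the distributional derivative of $u_j$, a finite signed measure on $[0,\infty)$ of total mass $\mu_j$. Put $r_j=du_j*Z_j$. Then $|r_j|\le Cn$ and
$$\int[u_j(t-x)-u_j(s-x)]Z_j(x)\,dx=\int_s^tr_j=\mu_j\int_s^tZ_j+(v_j*Z_j)(t)-(v_j*Z_j)(s).\tag{5}$$
Define the noise $M_j$ by
$$D_j(s,t]=B_j\mu_j(t-s)-\int_s^tr_j+M_j(s,t].\tag{6}$$

**Lemma 4.** *(i) If $h=t-s\le1$, then for all $y>0$,*
$$P(|M_j(s,t]|\ge y)\le2e^{-cy^2/(nh+y)}+e^{-n},\qquad EM_j(s,t]^4\le C(n^2h^2+1).$$
*(ii) $M_j(s,t]=m_j(s,t]+\eta_j(t)-\eta_j(s)$. Here $m_j$ is a martingale with variance at most $Cn$ per unit time, and $\eta_j$ is stationary and adapted, with $E\eta_j^2\le Cn$.*

*Proof.* Drop the index $j$. Let $t_m$ be the start times and $S_m$ the corresponding service times. Put $U(y)=1+\int_0^yu$ for $y\ge0$, and $U(y)=0$ for $y<0$. Define
$$\Phi(x)=U(t-x)-U(s-x),\qquad \Psi(x)=E\Phi(x+S)=\int_{s-x}^{t-x}u .$$
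Then $\Phi=1_{(s,t]}+\Psi$. The derivative $\Psi'(x)=u(s-x)-u(t-x)$ is integrable, with integral $-\mu(t-s)$. At time $x$ there are $B-Z(x)$ services in progress, so
$$\sum_m[\Psi(t_m+S_m)-\Psi(t_m)]=\int\Psi'(x)(B-Z(x))\,dx .$$
Adding $D(s,t]$ to both sides and using (5) and (6) gives
$$M(s,t]=\sum_m\big[\Phi(t_m+S_m)-\Psi(t_m)\big].\tag{7}$$
In chronological order, the terms are martingale differences with conditional variances $a(t_m)$, where $a(x)=\operatorname{Var}\Phi(x+S)$. Martingale inequalities apply to (7) by truncating the infinite past.

(i) For $h\le1$ the function $\Phi$ is bounded by a constant. We have $a(x)=0$ for $x>t$. For $x\le t$,
$$a(x)\le CE|\Phi(x+S)-\mu h|\le C\int_{s-x}^{t-x}\big[g+g*|v|+\mu(1-G)\big].$$
On $[-1,\infty)$ the integrand is integrable and has bounded variation, so its suprema over unit intervals are summable. Hence
$$V:=\sum_ma(t_m)\le h\sum_{l\ge0}a_l\,K(t-l-1,t-l],\qquad\text{where }\sum_la_l\le C.$$
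The number of starts at a server after a given time is at most one plus a renewal count, and these counts are independent across servers. So $Ee^{cK(0,1]}\le e^{Cn}$. By stationarity and Jensen's inequality, $Ee^{cV/h}\le e^{Cn}$ for a suitable $c$. Therefore $P(V>Cnh)\le e^{-n}$ and $EV^2\le Cn^2h^2$.

For martingale differences bounded by $R$, Freedman's inequality [6] gives $P(|M|\ge y,\,V\le V_0)\le2e^{-y^2/(2V_0+2Ry)}$. Burkholder's inequality [10, Thm. 2.11] gives $EM^4\le C(EV^2+R^4)$. This proves (i).

(ii) Let $\psi(y)=U(y)-\mu y$. By (7), the decomposition holds with
$$m(s,t]=\sum_{s<t_m\le t}(1-\mu S_m),\qquad \eta(t)=\sum_{t_m\le t}\big[\psi(t-t_m-S_m)-E_S\psi(t-t_m-S)\big].$$
Starts occur at mean rate at most $Cn$, which bounds the variance of $m$. It also gives
$$E\eta^2\le Cn\,E\int_0^\infty(\psi(y-S)-\psi(y))^2dy.$$
For $y\ge S$ the difference is at most $\int_{y-S}^y|v|$ in absolute value, and this range contributes at most $S\|v\|_1^2$. For $y<S$ the difference is at most $\mu S+C$. Since $ES^3<\infty$, we get $E\eta^2\le Cn$. ∎

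### 4.2. A tightness criterion

Put $Z^*=\sum_j\mu_jZ_j$ and $W=Q-Z-\sum_jv_j*Z_j$. The quantity $Q-Z+n$ is the number of customers in the system. So (5) and (6) give
$$W(t)-W(s)=\int_s^t(Z^*-\Delta)+A(s,t]-\Lambda(t-s)-\sum_jM_j(s,t].\tag{8}$$

**Theorem 5.** *We have $EZ^*=\Delta$. For a probability vector $\gamma$, put $e=\sum_j\operatorname{sd}(Z_j-\gamma_jZ)$. Then*
$$\Delta\,EQ+\operatorname{Var}Z\le C\big(n+E[QZ]+e^2\big),$$
*where $C$ depends only on the service distributions.*

*Proof.* Taking expectations in (8) gives $EZ^*=\Delta$.

Put $\eta=\sum_j\eta_j$ and $\tilde W=W+\eta$. This process is stationary, adapted and square-integrable. By (8) and Lemma 4(ii), it is the sum of $\int(Z^*-\Delta)$ and a martingale with variance at most $Cn$ per unit time. Hence
$$0=E\tilde W(h)^2-E\tilde W(0)^2=2E\Big[\tilde W(0)\int_0^h(Z^*-\Delta)\Big]+E\big(\tilde W(h)-\tilde W(0)\big)^2 .$$
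Divide by $h$ and let $h\downarrow0$. This gives $-\operatorname{Cov}(\tilde W,Z^*)\le Cn$, that is,
$$\Delta\,EQ+\operatorname{Cov}\Big(Z+\sum_jv_j*Z_j,\ Z^*\Big)\le Cn+E[QZ^*]+\operatorname{Cov}(\eta,Z^*).$$

Write $Z_j=\gamma_jZ+(Z_j-\gamma_jZ)$ and apply (4) to $Z-EZ$. The covariance on the left is at least
$$\tfrac12(\min_j\mu_j)\operatorname{Var}Z-Ce(\operatorname{sd}Z+e).$$
The covariance on the right is at most $C\sqrt n(\operatorname{sd}Z+e)$. The terms linear in $\operatorname{sd}Z$ are absorbed by Young's inequality. ∎

## 5. Proof of Theorem 1

We return to FCFS-ALIS and assume $\Delta\ge1$. Put $\sigma=n^{1/4}$.

### 5.1. Fronts and their basic properties

The discipline has an equivalent description in which each customer is assigned to a server on arrival (cf. [5]). Let $R_k(t)$ be the time at which server $k$ finishes, or finished, all customers assigned to it by time $t$. A customer arriving at time $t$ chooses the compatible server with the smallest $R_k(t-)$ and starts service at time $t\vee R_k(t-)$. Then $R_k$ becomes that customer's completion time.

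To see the equivalence, note that under FCFS a later customer overtakes an earlier one only at a server that the earlier one cannot use. So later arrivals never affect earlier ones, and one can argue by induction on the customers. Ties have probability zero.

Define the *front* $F_j(t)$ as the minimum of $R_k(t)$ over pool $j$. Call the completion epochs of pool $j$ its *tokens*. Each assignment to pool $j$ uses the token $F_j$ and moves the front to the next token. Thus a class $i$ arrival takes the earliest unused token among the pools in $\mathcal S(i)$. If $A^j$ counts the arrivals assigned to pool $j$, then
$$A^j(s,t]=D_j(F_j(s),F_j(t)],\qquad Z_j(t)=D_j[F_j(t),t],\qquad Q(t)=\sum_jD_j(t,F_j(t)).\tag{9}$$
Here an interval with reversed endpoints is empty. These facts do not depend on the service distributions.

The next two lemmas are deterministic. Let $A_i$ count the class $i$ arrivals.

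**Lemma 6.** *There are constants $\varepsilon_0,C_0>0$ with the following property. Let $x_j(\cdot)$ be nondecreasing functions. Suppose that each class $i$ arrival, at time $t$, is assigned to a pool minimizing $x_j(t-)$ over $\mathcal S(i)$. Consider consecutive blocks $(s,s+h]$ starting at $t_0$, and for each block put*
$$a_i=\frac{A_i(s,s+h]}{n\lambda h},\qquad a^j=\frac{A^j(s,s+h]}{n\lambda h},\qquad d_j=\frac{x_j(s+h)-x_j(s)}h .$$
*Suppose that in every block*
$$|a_i-\alpha_i|\le\varepsilon_0,\qquad |a^j-\theta_j(d_j-p_j)|\le\varepsilon_0(1+d_j),$$
*for some $p_j\in[0,1]$ that vanish unless $x_j(s)\le\min_kx_k(s)+h$. Then $\operatorname{osc}x(t)\le C_0h$ at every time $t\ge t_0+C_0\operatorname{osc}x(t_0)$ covered by the blocks.*

*Proof.* For small $\varepsilon_0$ the hypotheses give $d_j\le C$. Let $\|x\|$ be the standard deviation of a vector $x$ under the weights $\theta$. It is comparable to $\operatorname{osc}x$ and does not exceed it.

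Fix a block, and let $y$ be $x(s)$ minus its $\theta$-mean. Then
$$\|x(s+h)\|^2\le\|y\|^2+2h\sum_j\theta_jy_jd_j+Ch^2 .$$
A class $i$ arrival in the block goes to a pool $j$ with $y_j\le\min_{k\in\mathcal S(i)}y_k+Ch$. Also $y_jp_j\le h$. Therefore, by (2),
$$\sum_j\theta_jy_jd_j\le\sum_i\alpha_i\min_{k\in\mathcal S(i)}y_k+C\varepsilon_0\operatorname{osc}y+Ch\le-\tfrac\kappa2\|y\|+Ch$$
when $\varepsilon_0$ is small.

It follows that $\|x\|$ falls by at least $\kappa h/4$ in every block that starts with $\|x\|\ge Ch$, for a large enough $C$. Within any block it changes by $O(h)$. The conclusion follows. ∎

Call $[T_1,T_2]$ *$\varepsilon$-regular* if, for all $s<t$ in this interval and all $i,j$,
$$|A_i(s,t]-n\lambda\alpha_i(t-s)|\ \vee\ |D_j(s,t]-n\lambda\theta_j(t-s)|\ \le\ \varepsilon n(t-s)+\sigma .$$

**Lemma 7.** *There are constants $\varepsilon_1,C_1>0$ with the following property. Let $[T_1,T_2]$ be $\varepsilon$-regular, with $\varepsilon\le\varepsilon_1$. Let $t_0\ge T_1$ satisfy $\min_jF_j(t_0)\ge T_1$. Put $\ell=C_1\sigma/n$, and let $t_1\ge t_0+C_1\operatorname{osc}F(t_0)+\ell$. Then the following hold at every $t\in[t_1,T_2-\ell)$.*

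*(i) If $Q(t)$ and $Z(t)$ are both positive, then both are at most $C\sigma$.*

*(ii) With $I=(t-\min_jF_j(t))^+$, we have $Z_j(t)=D_j(t-I,t]+O(\sigma)$. Hence $I\le C(Z(t)+\sigma)/n$ and $|Z_j(t)-\theta_jZ(t)|\le C(\varepsilon Z(t)+\sigma)$.*

*(iii) If $\max_jF_j(t_1)\le t$, then $|Q_i(t)-\alpha_iQ(t)|\le C(\varepsilon Q(t)+\sigma)$.*

*Proof.* Replace the pool $j$ tokens after $T_2$ by equally spaced tokens of density $n\lambda\theta_j$. Move any front that exceeds $T_2$ at time $t_0$ to the first new token. Then run the same assignment rule from $t_0$. This does not change $F_j\wedge T_2$, because a front beyond $T_2$ is chosen only when all compatible fronts are beyond $T_2$.

Apply Lemma 6 to the modified fronts, with $p_j=0$ and $h$ a large constant multiple of $\sigma/n$. Its hypotheses follow from (9) and regularity. For suitable $C_1$ we obtain
$$\operatorname{osc}\,(F(t)\wedge T_2)\le\ell\qquad\text{on }[t_1,T_2-\ell).$$
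An interval of length $\ell$ inside $[T_1,T_2]$ contains $O(\sigma)$ tokens.

If $Z(t)>0$, some front is at most $t$, so all fronts lie in $[t-I,t-I+\ell]$. If $Q(t)>0$, some front exceeds $t$, so all fronts exceed $t-\ell$. Now (9) gives (i) and (ii).

For (iii), let $\tau=t\wedge\inf\{s\ge t_1:\min_jF_j(s)>t\}$. Customers arriving in $(\tau,t]$ are waiting at time $t$. Customers arriving by $t_1$ are not. A customer arriving in $(t_1,\tau]$ is waiting at time $t$ only if its token lies in $(t,t+\ell]$. Hence $Q_i(t)=A_i(\tau,t]+O(\sigma)$, and regularity gives (iii). ∎

### 5.2. Idleness on the fluid scale

Appendix A gives the crude bounds
$$E\max_j(F_j(0)^+)^2\le Cn^3,\qquad EQ^2\le Cn^5.\tag{10}$$
Let $L=n^{15}$. Let $\Gamma$ be the event that, for all $i,j$ and $-L\le s<t\le L$,
$$|A_i(s,t]-\Lambda_i(t-s)|\vee|M_j(s,t]|\le n^{0.95}(t-s)+\sigma,\qquad F_j(t)\le t+L/n.\tag{11}$$
We claim that
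$$P(\Gamma^c)\le Cn^{-10}.\tag{12}$$

Split $[-L,L]$ into cells of length $n^{-0.8}$. By Lemma 4(i) and the Poisson tail bound, all centered cell increments are at most $n^{0.15}$ in absolute value, except with probability $O(e^{-n^{0.05}})$. By (6), a part of a cell then contributes $O(n^{0.2})$. This gives the first inequality in (11).

Since fronts are monotone, it suffices to check the second inequality at integer times, with $L/n-1$ in place of $L/n$. By (10) and Chebyshev's inequality, this fails with probability at most $CLn^3(n/L)^2=Cn^{-10}$. This proves (12).

**Lemma 8.** *For large $n$, on $\Gamma$ and for $|t|\le L/2$, we have $\operatorname{osc}F(t)\le C$ and $\min_jF_j(t)\ge t-C$. If $Z(t)>0$, then $Q(t)\le Cn$.*

*Proof.* Suppose a server is idle throughout $(s,t]$. Each compatible arrival in this interval takes a server that has been idle longer. Each such server is taken at most once, so there are fewer than $n$ of these arrivals. By (11), $t-s\le C$. Thus $F_j(t)\ge t-C$.

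We apply Lemma 6 to $x_j(t)=F_j(t)\vee t$, with $t_0=-L$ and $h$ a large constant. A customer assigned to pool $j$ at time $t$ starts service at $x_j(t-)$. So $A^j(s,s+h]$ differs from $K_j(x_j(s),x_j(s+h)]$ by at most $2$. By (5) and (6),
$$K_j(x,x']=B_j\mu_j(x'-x)-\mu_j\int_x^{x'}Z_j+M_j(x,x']+O(n).$$
Put $p_j=(B_jh)^{-1}\int_{x_j(s)}^{x_j(s+h)}Z_j$. Pool $j$ has no idle server during $(s+h,x_j(s+h))$. Hence $p_j\in[0,1]$, and $p_j=0$ unless $x_j(s)<s+h\le\min_kx_k(s)+h$. By (11),
$$a^j=\frac{B_j\mu_j}{n\lambda}(d_j-p_j)+O(n^{-0.05}d_j+1/h).$$
So the hypotheses of Lemma 6 hold.

Since $\operatorname{osc}x(-L)\le L/n$, we get $\operatorname{osc}x(t)\le C$ for $|t|\le L/2$. Together with $F_j(t)\ge t-C$, this bounds $\operatorname{osc}F(t)$. If $Z(t)>0$, all fronts are at most $t+C$, and (9) gives $Q(t)\le Cn$. ∎

**Lemma 9.** *There are deterministic $\delta_n\to0$ such that $Z(t)\le\delta_nn$ on $\Gamma$ for all $|t|\le L/4$.*

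*Proof.* Suppose not. Then there are an arbitrarily small $\delta>0$, a subsequence of $n$, sample paths in $\Gamma$, and times $|t_n|\le L/4$ with $Z(t_n)\ge\delta n$. Move the time origin to $t_n$.

By (6) and (11), an interval of length $h$ contains at most $Cnh+C\sigma$ arrivals and completions. So, along a further subsequence, $Z_j/n$ converges uniformly on compact sets to a Lipschitz function $z_j:\mathbb R\to[0,1]$. Put $z=\sum_jz_j$; then $z(0)\ge\delta$.

By Lemma 8, $W(0)/n$ is bounded. Using (8), (11) and $\Delta=o(n)$, we may assume that $W/n\to w$ and $Q/n\to q$ uniformly on compact sets, where
$$w'=\sum_j\mu_jz_j,\qquad q=w+z+\sum_jv_j*z_j\ge0 .$$

The second relation bounds $w$ from below. The first then shows that $z$ is integrable on $(-\infty,0]$. Being Lipschitz, $z(t)\to0$ as $t\to-\infty$, and so $(v_j*z_j)(t)\to0$ as well. Since $q\ge0$, we get $w(-\infty)\ge0$. Hence $w\ge0$ everywhere.

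Let $\tau\le0$ be the first time at which $z=\delta$. On compact sets $r_j/n$ converges uniformly to $du_j*z_j$, which is at most $C\delta$ in absolute value on $(-\infty,\tau]$. So for every fixed $T_1<\tau$, the interval $[T_1,\tau]$ is $C\delta$-regular for large $n$.

By Lemma 8, Lemma 7 applies with $t_0=T_1+C$ and $t_1=T_1+C'$, for constants $C,C'$. Since $T_1$ is arbitrary,
$$qz=0\quad\text{and}\quad|z_j-\theta_jz|\le C\delta z\qquad\text{on }(-\infty,\tau).$$

Put $y_j=z_j1_{(-\infty,\tau)}$ and $y=\sum_jy_j\in L^2$. The kernels $v_j$ vanish on the negative half-line, so $v_j*z_j=v_j*y_j$ before $\tau$. Using $w\ge0$ and (4),
$$0=\int qy\ \ge\ \int y\Big(y+\sum_jv_j*y_j\Big)\ \ge\ \big(\tfrac12-C\delta\big)\int y^2 .$$
For small $\delta$ this forces $y=0$, which contradicts $z(\tau)=\delta$. ∎

### 5.3. Verification of the criterion

On $\Gamma$, Lemma 9 gives
$$|r_j(t)|\le n\big(C\delta_n+|du_j|(L/8,\infty)\big)\qquad\text{for }|t|\le L/8.$$
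So $[-L/8,L/8]$ is $\varepsilon_n$-regular for some deterministic $\varepsilon_n\to0$. By Lemma 8 and (11), all three conclusions of Lemma 7 hold at time $0$, with $t_1=-L/16$ and $\varepsilon=\varepsilon_n$.

By Lemma 7(i), (10) and (12),
$$E[QZ]\le C\sigma^2+n(EQ^2)^{1/2}P(\Gamma^c)^{1/2}\le Cn .$$

It remains to bound $e$. Put $k_j=B_j\mu_j-Er_j=\mu_j(B_j-EZ_j)$. Since $EZ^*=\Delta$, the numbers $\gamma_j=k_j/\Lambda$ form a probability vector. On $\Gamma$, Lemma 7(ii) and (6) give
$$Z_j=k_jI-\int_{-I}^0(r_j-Er_j)+M_j(-I,0]+O(\sigma),$$
where $I\le\delta_n'$ for some deterministic $\delta_n'\to0$. The term $k_jI$ cancels in $Z_j-\gamma_jZ$. Therefore, on $\Gamma$,
$$|Z_j-\gamma_jZ|\le C\sum_{j'}\Big[\int_{-\delta_n'}^0|r_{j'}-Er_{j'}|+\sup_{0\le s\le1}|M_{j'}(-s,0]|+\sigma\Big].$$

The integral has $L^2$ norm at most $C\delta_n'\operatorname{sd}Z_{j'}\le C\delta_n'(\operatorname{sd}Z+e)$.

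For the supremum, apply Lemma 4(i) on dyadic grids. Over the grid of mesh about $1/n$, the supremum has $L^4$ norm at most
$$C\sum_{l\ge0}(2^ln^24^{-l})^{1/4}\le C\sqrt n .$$
On $\Gamma$, passing to the remaining times adds $O(\sigma)$.

The event $\Gamma^c$ is negligible by (12), since $Z\le n$. We conclude that $e\le C\delta_n'(\operatorname{sd}Z+e)+C\sqrt n$, and so $e\le o(1)\operatorname{sd}Z+C\sqrt n$.

Theorem 5 now gives $\Delta EQ+\operatorname{Var}Z\le Cn$, and then $e\le C\sqrt n$. Since $n/\Delta\le C/(1-\rho)$ and $EZ^*=\Delta$, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Theorem 1 gives $EQ=O(\sqrt n)$ and $EZ^2=O(n)$. Lemma 7, applied as in Section 5.3, and (12) then show that
$$\|Z_j/\sqrt n-\theta_j(X^n)^-\|_{L^2}\to0,\qquad Q_i/\sqrt n-\alpha_i(X^n)^+\to0\ \text{ in probability}.\tag{13}$$
Let $\xi^n(0)=0$, and let $\xi^n$ have increments $n^{-1/2}(A(s,t]-\Lambda(t-s)-\sum_jM_j(s,t])$. By (6),
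$$X^n(t)-X^n(s)=\xi^n(t)-\xi^n(s)-\frac{\Delta}{\sqrt n}(t-s)+\frac1{\sqrt n}\sum_j\int_s^tr_j.\tag{14}$$

*Convergence of the noise.* Fix a linear combination of increments of $\xi^n$. By (7), it is the terminal value of a martingale with jumps $O(n^{-1/2})$. Its quadratic variation differs by $o(1)$ in probability from
$$n^{-1}\Big(\Lambda\int\varphi^2+\sum_j\int a_j\,dK_j\Big).$$
Here $\varphi$ is the step function defining the combination, and $a_j(x)$ is the variance of the corresponding combination of the variables $\Phi(x+S)$.

The functions $a_j$ are continuous and integrable. By (6), $K_j(s,t]/n\to\beta_j\mu_j(t-s)$ in $L^1$, and $EK_j(dx)\le Cn\,dx$. So the quadratic variation converges to $\lambda\int\varphi^2+\sum_j\beta_j\mu_j\int a_j$. The martingale central limit theorem [4, Thm. 7.1.4] gives a Gaussian limit.

For a single increment of length $t$, formula (7) applied to one permanently busy server shows that $\mu_j\int a_j=\operatorname{Var}N_j(t)$. So the finite-dimensional distributions converge to those of $\xi$.

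By Lemma 4(i), increments of $\xi^n$ over a length $h\in[1/n,1]$ have fourth moment at most $Ch^2$. On $\Gamma$, increments over shorter intervals are $O(\sigma/\sqrt n)$. Kolmogorov's criterion gives $\xi^n\Rightarrow\xi$.

*Existence.* The variables $X^n(0)$ are tight, and $Er_j^2=O(n)$. By (14), the processes $(X^n,\xi^n)$ are tight and have continuous limits. Any limit $(X,\xi)$ is stationary in the required sense, and $E(X(0)^-)^2<\infty$ by Fatou's lemma.

Write the last term of (14) in the first form in (5), and use (13). The kernels are integrable and $E(X^n)^-$ is bounded, so the remote past is uniformly negligible. Passing to the limit gives (3).

*Uniqueness.* Let $X$ and $X'$ be stationary solutions. Couple them so that they share $\xi$ and are conditionally independent given $\xi$. They are then jointly stationary. Put
$$v=\sum_j\theta_jv_j,\qquad\bar\mu=\sum_j\theta_j\mu_j,\qquad d=X^--X'^-,\qquad H=X-X'-v*d .$$
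By (3) and (5), $dH/dt=\bar\mu d$. Since $(X^+-X'^+)\,d\le0$, we have $Hd\le-d(d+v*d)$. Thus
$$\frac{H(T)^2-H(0)^2}{2T}\le-\frac{\bar\mu}T\int_0^Td\,(d+v*d).$$
As $T\to\infty$, the left side tends to $0$ in probability, because $H$ is stationary. The ergodic theorem then gives $E[d(d+v*d)]\le0$. By (4), $d=0$.

So $X-X'$ is constant in time. On the event that this constant is nonzero, $X^-=X'^-$ forces $X^-\equiv0$. On that event $X(T)-X(0)=\xi(T)-bT$, which tends to $-\infty$ in probability. By stationarity, the event has probability zero.

This proves uniqueness, and hence $X^n\Rightarrow X$. The joint convergence follows from (13).

*The probability of waiting.* We first show that $P(X(0)=0)=0$. By (3), $X(h)-X(0)=\xi(h)+O(h)$ in probability as $h\downarrow0$. The variable $\xi(h)$ is Gaussian with variance at least $\lambda h$, so $P(X(h)=X(0))\to0$. On the other hand, $P(X(h)=X(0)=0)\to P(X(0)=0)$, since the stationary process $1\{X(t)=0\}$ is continuous in $L^1$.

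On $\Gamma$, Lemma 7 shows that no server is idle when $Q>C\sigma$, and that every pool has an idle server when $Z>C\sigma$. Poisson arrivals see time averages, so the probability of waiting converges to $P(X(0)>0)$.

This limit is not $1$, because $X^-\equiv0$ was excluded above. Suppose it were $0$. Then $X^-=-X$, and (3) would be linear, with symbol $\mathrm i\omega(1+\hat v(\mathrm i\omega))+\bar\mu$. By Lemma 3 the symbol never vanishes. So $X(0)-EX(0)$ would lie in the closed linear span of the increments of $\xi$. Then $X(0)$ would be a nonconstant Gaussian variable, contradicting $X(0)\le0$. ∎

## 7. Class-dependent service rates

Consider classes $m=0,\dots,3$ and pools $j=0,\dots,4$. Class $m$ is compatible with pools $m$ and $m+1$. Its service times there are exponential, with rates $\mu_{mm}=59$ and $\mu_{m,m+1}=1$. With $n$ now only a scaling parameter, let
$$(p_0,\dots,p_3)=(10,1,12,180),\qquad\Lambda_m=2p_mn,\qquad\psi_{mj}=p_m/\mu_{mj},\qquad B_j=n\sum_m\psi_{mj}+O(\sqrt n).$$
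Each edge of class $m$ carries nominal flow $p_mn$. The arrival and completion fractions are $\alpha_m\propto p_m$ and $\theta_j\propto p_{j-1}+p_j$, where $p_{-1}=p_4=0$. They satisfy (1), because the graph is connected and every edge carries positive flow.

**Theorem 10.** *Whatever the $O(\sqrt n)$ staffing terms, no subsequence of these systems has stationary FCFS-ALIS regimes with $EQ=O(\sqrt n)$.*

*Proof.* Suppose such a subsequence exists. Let $\Psi_{mj}$ count the class $m$ customers in service in pool $j$. Put
$$\tilde\Psi_{mj}=(\Psi_{mj}-n\psi_{mj})/\sqrt n,\quad\tilde Q_m=Q_m/\sqrt n,\quad\tilde Z_j=Z_j/\sqrt n,\quad\tilde X_m=\tilde Q_m+\sum_j\tilde\Psi_{mj}.$$
Then
$$d\tilde X_m=-\sum_j\mu_{mj}\tilde\Psi_{mj}\,dt+d\mathcal N_m,\qquad\sum_m\tilde\Psi_{mj}=-\tilde Z_j+O(1).\tag{15}$$
The $\mathcal N_m$ are orthogonal martingales with bounded variance rates, and the $O(1)$ terms are deterministic constants.

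*Moment bounds.* Take expectations in the first equation and sum with weights $59^{-m}$. The product $59^{-m}\mu_{mj}$ depends only on $j$, so the second equation gives $E\tilde Z_j=O(1)$. In particular $\tilde\Psi_{00}$ is bounded in $L^1$.

Suppose $\tilde\Psi_{mm}$ is bounded in $L^1$. The drift of $\tilde X_m$ equals $-\tilde X_m+\tilde Q_m-58\tilde\Psi_{mm}$, so the stationary process $\tilde X_m$ is bounded in $L^1$. The same then holds for $\tilde\Psi_{m,m+1}$ and, if $m<3$, for $\tilde\Psi_{m+1,m+1}$. By induction, all these variables are bounded in $L^1$.

*Pooling.* Fix $T\ge1$. The processes $\Psi_{mj}/n$ are asymptotically Lipschitz, so they converge to $\psi_{mj}$ uniformly on compact sets, in probability. The completion intensity of pool $j$ is $\sum_m\mu_{mj}\Psi_{mj}$. By the cell argument used for (12), there are $\varepsilon_n\to0$ such that $[-3,T+1]$ is $\varepsilon_n$-regular with probability tending to one.

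By (9) and the moment bounds, the fronts at times $-2$ and $-1$ are within $o(1)$ of those times, in probability. So Lemma 7 applies on $[0,T]$, with $t_0=-2$ and $t_1=-1$. With $\tilde Q=\sum_m\tilde Q_m$ and $\tilde Z=\sum_j\tilde Z_j$, it gives
$$\int_0^T\big(|\tilde Q_m-\alpha_m\tilde Q|+|\tilde Z_j-\theta_j\tilde Z|\big)\,dt\to0\quad\text{in probability}.\tag{16}$$

*An unstable mode.* Put
$$\zeta=1+24\mathrm i,\qquad z=\frac{\zeta+1}{\zeta+59}=\frac{1+2\mathrm i}6,\qquad\nu_m=\frac{\zeta z^m}{\zeta+59}.$$
On every edge, $-\nu_m\mu_{mj}=\zeta(\nu_m-z^j)$. By (15), the process $Y=\sum_m\nu_m\tilde X_m$ satisfies
$$dY=\zeta\Big(Y-\sum_m\nu_m\tilde Q_m+\sum_jz^j\tilde Z_j+O(1)\Big)dt+\sum_m\nu_m\,d\mathcal N_m .$$

Now $\sum_mp_mz^m=(36z^2-12z+5)(5z+2)=0$. Hence $\sum_m\alpha_m\nu_m=0$ and $\sum_j\theta_jz^j=0$. By (16),
$$e^{-\zeta T}Y(T)=Y(0)+c_n+\int_0^Te^{-\zeta t}\sum_m\nu_m\,d\mathcal N_m+o(1)$$
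in probability, where the $c_n$ are bounded constants.

By the martingale central limit theorem, the real part of the integral is asymptotically normal and independent of $Y(0)$. Its variance is bounded below, uniformly in $T\ge1$. So the right side has modulus at most $e^{-T/2}$ with limiting probability at most $Ce^{-T/2}$. By Markov's inequality, the left side has modulus greater than $e^{-T/2}$ with probability at most $Ce^{-T/2}$. For large $T$ these bounds are contradictory. ∎

## 8. Discussion

With pool-dependent service times, complete resource pooling is enough for FCFS-ALIS to have Halfin–Whitt steady-state behavior, on any graph. The graph enters the proof only through (2), and the policy only through the pooling estimates of Section 5. Theorem 5 applies equally to other rules that keep idleness in nearly fixed proportions and rarely have queues and idle servers together.

Our results do not contain the theorem of [15], which concerns a preemptive priority rule and rates that depend on both class and pool. Theorem 10 shows that no general statement of that kind holds for FCFS-ALIS. We have not treated abandonment, lattice service times, or systems in which (1) holds with equality for some sets of classes.

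## Appendix A. Positive recurrence proof

Use the description in Section 5.1, and put $V_k=(R_k(t)-t)^+$. Together with the order in which the idle servers became idle, these workloads form a Markov process. Write $\mu_k$ for the service rate of server $k$, and $w_i$ for the smallest workload among the servers compatible with class $i$.

For large $n$, condition (1), and hence (2), holds for the prelimit arrival and capacity fractions. Therefore
$$\sum_i\Lambda_iw_i^p\le\rho\sum_k\mu_kV_k^p,\qquad p=1,2.$$
So the drift of $\sum_k\mu_kV_k^3$ is at most
$$-3\sum_k\mu_kV_k^2+\sum_i\Lambda_i(3w_i^2+Cw_i+C)\ \le\ -2(1-\rho)\sum_k\mu_kV_k^2+\frac{Cn}{1-\rho}.\tag{17}$$
From any state with $\max_kV_k\le R$, the system empties within time $R$ with probability at least $e^{-\Lambda R}$. By Foster's criterion, the finite set of empty states is reached in finite mean time.

The empty states communicate. Each $g_j$ is bounded below on some interval of positive numbers, and every sufficiently large time is a sum of points of that interval. So we can plan consecutive services for each server in such a way that the last services all overlap and end in any prescribed order. An arrival compatible with the longest-idle server always takes that server. Hence the plan is followed, up to small errors, with positive probability.

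The process is therefore regenerative with finite mean cycle length, and it has a unique stationary regime. By (17), when $\Delta\ge1$,
$$E\sum_kV_k^2\le Cn(1-\rho)^{-2}\le Cn^3 .$$
This proves the first bound in (10).

For the second, note that every customer waiting at time $0$ starts service by time $V=\max_kV_k(0)$. Server $k$ starts at most $1+N'_k(t)$ services in $(0,t]$, where $N'_k$ is a renewal counting process. For $C>\max_j\mu_j$, the variable $\sup_{t\ge0}(1+N'_k(t)-Ct)$ has bounded second moment. Hence
$$Q\le CnV+\sum_k\sup_{t\ge0}\big(1+N'_k(t)-Ct\big),$$
and $EQ^2\le Cn^2(1+EV^2)\le Cn^5$. ∎
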